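\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{specialthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Conj}{Conj}
\DeclareMathOperator{\Flow}{Flow}
\DeclareMathOperator{\dep}{dep}

\begin{document}
\title{Tiling spaces of arbitrary entropy with amenable homeomorphism relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the complexity of classifying minimal subshifts, and their tiling spaces, in terms of how often a one-sided ray has a long forced continuation. For uniquely ergodic subshifts, we show that conjugacy is measure-hyperfinite and the automorphism group is amenable unless the probability of such continuations decays exponentially with their length. Unless it decays faster than every polynomial, the same holds for homeomorphism of tiling spaces and for the mapping class group. We also show that conjugacy is measure-hyperfinite on all Toeplitz subshifts for which the distance to the nearest hole has no exponential moment. None of these conditions bounds the entropy.
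\end{abstract}

\section*{Introduction}
Conjugacy of subshifts is a universal countable Borel equivalence relation \cite{Clemens}. For minimal subshifts it is not smooth \cite{Thomas}, and a question of Gao asks whether it is hyperfinite (see \cite{LiPeng}). The known positive answers rely on special structure. Sabok and Tsankov \cite{SabokTsankov} proved that the relation is amenable on Toeplitz subshifts with separated holes, leaving the general Toeplitz case open. Hyperfiniteness has since been proved for Toeplitz subshifts with growing blocks \cite{Kaya}, for generalised Oxtoby subshifts \cite{DekaPeng}, and most recently by Li and Peng \cite{LiPeng} for subshifts of finite topological rank.

There are parallel questions about the symmetries of a single minimal subshift $X$. Cyr and Kra \cite{CyrKra} showed that $\Aut(X)$ is amenable when the complexity satisfies $\log p(n)=o(n^\beta)$ for some $\beta<1/2$. The tiling space $\Omega_X$ has a larger symmetry group, the \emph{mapping class group} of homeomorphisms up to isotopy, and Boyle and Chuysurichay \cite[Question 3.9]{BoyleChuysurichay} asked whether low complexity constrains it too. Schmieding and Yang \cite{SchmiedingYang} showed that its orientation-preserving part is finite-by-$\Z$ for primitive substitutions, and virtually abelian for subshifts of linear complexity without infinitesimals.

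We replace these hypotheses by conditions that allow positive entropy and only ask for something to happen occasionally. Let $F_d^+$ be the set of $x\in X$ such that every point of $X$ which agrees with $x$ on $(-\infty,0)$ also agrees with it on $[0,d)$. Let $F_d^-$ be the set of $x$ for which agreement on $[0,\infty)$ implies agreement on $[-d,0)$. If $X$ has a unique invariant probability measure $\mu$, put
$$\theta_X(d)=\mu(F_d^+)\,\mu(F_d^-).$$
Now let $X$ be generated by a Toeplitz sequence $x$. A position $i$ is \emph{$p$-filled} if $x_{i+jp}=x_i$ for all $j\in\Z$. Let $\eta_X(d)$ be the supremum over $p$ of the density of those $i$ for which every position of $[i-d,i+d]$ is $p$-filled. Both $\theta_X$ and $\eta_X$ are non-increasing.

A countable Borel equivalence relation is \emph{measure-hyperfinite} if, for each Borel probability measure, it is hyperfinite on a conull Borel set. Our two main results are as follows.

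\begin{specialthm}\label{ConjTheorem}
Conjugacy is measure-hyperfinite on each of the following classes of infinite minimal subshifts, and every member of either class has an amenable automorphism group:
\begin{enumerate}
\item[(a)] Toeplitz subshifts with $\limsup_d\eta_X(d)^{1/d}=1$;
\item[(b)] uniquely ergodic subshifts with $\limsup_d\theta_X(d)^{1/d}=1$.
\end{enumerate}
\end{specialthm}

\begin{specialthm}\label{HomeoTheorem}
Consider the infinite, minimal, uniquely ergodic subshifts $X$ for which there is a $K$ with $\theta_X(d)\geq d^{-K}$ for infinitely many $d$. On this class, homeomorphism of tiling spaces is measure-hyperfinite, and each $\Omega_X$ has an amenable mapping class group.
\end{specialthm}

A regular Toeplitz subshift has $\eta_X\equiv\theta_X\equiv1$, so both theorems apply to it, and in particular to every subshift with separated holes. Condition (a) asks for much less than regularity. It holds if, along some sequence of periods $p$, there is a single run of $p$-filled positions whose length divided by $\log p$ tends to infinity. The other holes may be placed in any way.

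These results do not settle Gao's question. They give measure-hyperfiniteness, which is weaker than the conclusion obtained in \cite{Kaya,DekaPeng,LiPeng} for the classes treated there, and they say nothing when $\eta_X$ or $\theta_X$ decays exponentially. They do show that a uniquely ergodic minimal subshift can have a non-amenable automorphism group only in that exponential case.

Several ingredients of the proofs come from earlier work. That a conjugacy acts block by block between filled positions is due to Downarowicz, Kwiatkowski and Lacroix \cite{DKL}, and averaging over the cutting position is the method of \cite{SabokTsankov}. Words with long unique extensions are central to \cite{CyrKra}. Li and Peng \cite{LiPeng} follow the return words \cite{Durand} of bispecial words through a conjugacy. In our setting a typical position need not be a safe place to cut. We therefore weight positions by their depth, gently enough that a change of coding hardly alters the weights, and use a divergent total weight to push the mass onto the rare deep positions.

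In Section \ref{Section:Background} we fix notation and reduce both theorems to the construction of almost invariant measures on recodings. In Section \ref{Section:Markers} we build recodings from return words and deal with Toeplitz subshifts. In Section \ref{Section:Patches} we introduce the depth of a patch and follow it through a homeomorphism. In Section \ref{Section:Proofs} we finish the proofs and give examples of large entropy.

\section{Background}\label{Section:Background}
\subsection{Subshifts and Tiling Spaces}
Let $\M$ be the standard Borel space of infinite minimal subshifts whose alphabets are finite subsets of $\N$. The shift is given by $(\sigma x)_i=x_{i+1}$. A conjugacy has \emph{range} $r$ if it and its inverse are block codes with window $[-r,r]$.

For $x\in X$ and $s\in[0,1)$, let $(x,s)$ be the tiling of $\R$ in which the interval $[i-s,i+1-s)$ carries the label $x_i$. These tilings form the tiling space $\Omega_X$. We write $z+t$ for the translate of $z$ which brings the point $t$ to the origin. The orbits of this flow are the \emph{leaves}. If $X$ is uniquely ergodic, then $m_X=\mu\times\mathrm{Leb}$ is the only flow-invariant probability measure on $\Omega_X$.

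By minimality, a homeomorphism of tiling spaces either preserves the direction of every leaf or reverses the direction of every leaf. In the first case it is a \emph{flow equivalence}. We use two known facts.
\begin{enumerate}
\item[(F1)] Every flow equivalence $\Omega_X\to\Omega_Y$ is isotopic to one obtained from a conjugacy between the first return maps to clopen subsets of $X$ and $Y$, by interpolating linearly between successive returns \cite{ParrySullivan}, \cite[Theorem 4.1]{BCE}.
\item[(F2)] For $X\in\M$, a flow equivalence of $\Omega_X$ with itself is isotopic to the identity if and only if it maps every leaf to itself \cite[Section 3]{SchmiedingYang}.
\end{enumerate}
Conjugacies, and the maps in (F1), are specified by finite codes. Hence conjugacy, flow equivalence and homeomorphism of tiling spaces are countable Borel equivalence relations on $\M$.

\subsection{Almost Invariant Measures on Recodings}
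Let $\Conj(X)$ be the countable set of conjugacies from $X$ to members of $\M$. Let $\Flow(X)$ be the countable set of pairs consisting of some $Y\in\M$ and a bijection from the leaves of $\Omega_X$ to those of $\Omega_Y$ which is induced by a flow equivalence. Precomposition with a conjugacy $\varphi\colon X\to Y$ turns a measure $\Lambda$ on $\Conj(Y)$ into a measure $\Lambda\circ\varphi$ on $\Conj(X)$. We use the same notation for $\Flow$. All norms are $\ell^1$ norms.

\begin{prop}\label{criterion}
Let $B\subset\M$ be Borel. Suppose that for $X\in B$ and $k,n\geq1$ we have probability measures $\Lambda^X_{k,n}$ on $\Conj(X)$, depending on $X$ in a Borel way, such that
\begin{equation}\label{reiter}
\lim_{k\to\infty}\limsup_{n\to\infty}\|\Lambda^X_{k,n}-\Lambda^Y_{k,n}\circ\varphi\|=0
\end{equation}
for every conjugacy $\varphi\colon X\to Y$ between members of $B$. Then conjugacy is measure-hyperfinite on $B$, and $\Aut(X)$ is amenable for $X\in B$.

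If the hypothesis holds with $\Flow(X)$ and flow equivalences in place of $\Conj(X)$ and conjugacies, then homeomorphism of tiling spaces is measure-hyperfinite on $B$, and the mapping class groups are amenable.
\end{prop}
\begin{proof}
Let $E$ be conjugacy or flow equivalence, as appropriate. By the Lusin--Novikov theorem, there is a Borel map from the $E$-saturation of $B$ to $B$ which moves each point within its class. Push $\Lambda^X_{k,n}$ forward by taking the target subshift and then applying this map. We obtain measures $\lambda^X_{k,n}$ on $[X]_E\cap B$ such that $\lim_k\limsup_n\|\lambda^X_{k,n}-\lambda^Y_{k,n}\|=0$ whenever $X\,E\,Y$.

By the Feldman--Moore theorem, $E|_B$ is the orbit relation of a countable group $\{g_1,g_2,\ldots\}$ of Borel automorphisms. Let $\nu$ be a probability measure on $B$. Replacing it by $\sum_i2^{-i}(g_i)_*\nu$, we may assume that it is quasi-invariant. The norms are at most $2$, so Fatou's lemma and dominated convergence give $k_j,n_j$ with
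$$\int\|\lambda^X_{k_j,n_j}-\lambda^{g_iX}_{k_j,n_j}\|\,d\nu(X)\leq2^{-j}\qquad(i\leq j).$$
These norms therefore tend to zero almost everywhere. So $E|_B$ is $\nu$-amenable, and it is hyperfinite on a conull Borel set by the Connes--Feldman--Weiss theorem \cite{CFW}. A homeomorphism class contains at most two flow equivalence classes, and a finite index extension of a hyperfinite relation is hyperfinite \cite[Proposition 1.3]{JKL}. This proves the statements about relations.

The group $\Aut(X)$ acts freely on $\Conj(X)$ by precomposition. Choosing orbit representatives gives an equivariant map $\Conj(X)\to\Aut(X)$, and then (\ref{reiter}) with $Y=X$ yields Reiter's condition. By (F2), the group of isotopy classes of flow equivalences of $\Omega_X$ acts freely on $\Flow(X)$, so it is amenable for the same reason. It has index at most two in the mapping class group.
\end{proof}

All the measures constructed below are defined by explicit sums and integrals from the language of $X$ and its word frequencies, so they are Borel in $X$. We will compare them using the following estimate.

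\begin{lem}\label{compare}
Let $\alpha,\alpha'$ be finite non-zero measures on a space $S$. Let $a,a'$ be measurable maps from $S$ to the probability measures on a countable set. Suppose $G\subset S$ is measurable and:
\begin{itemize}
\item $a=a'$ on $G$;
\item on $G$, the density $d\alpha'/d\alpha$ exists and lies in $[\gamma e^{-\epsilon},\gamma e^{\epsilon}]$ for a constant $\gamma>0$;
\item $S\setminus G$ carries a proportion at most $\xi<1$ of each of $\alpha$ and $\alpha'$.
\end{itemize}
Then the $\alpha$-average of $a$ and the $\alpha'$-average of $a'$ are at distance at most $4\xi+e^{2\epsilon}-1$.
\end{lem}
\begin{proof}
Conditioning on $G$ changes each normalised measure by at most $2\xi$. The density of one conditioned measure with respect to the other lies in $[e^{-2\epsilon},e^{2\epsilon}]$.
\end{proof}

\section{Return Words and Markers}\label{Section:Markers}
\subsection{Two Recodings}
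Let $U\subset X$ be clopen and non-empty, with first return time $\rho$. The words $x[0,\rho(x))$, for $x\in U$, are the \emph{return words} of $U$. There are finitely many, and we enumerate them as $w_1,\ldots,w_q$. The visits to $U$ cut each point of $X$ into return words.

\begin{definition}
The \emph{tower coding} replaces the $i$th letter of each block $w_j$ by the pair $(j,i)$, regarded as a natural number in a fixed way. It is an element of $\Conj(X)$.

The \emph{derived coding} sends $x\in U$ to the sequence of indices $j$ of its blocks. It conjugates the first return map to a member of $\M$, and so gives an element of $\Flow(X)$.

Averaging over the $q!$ enumerations, we obtain probability measures $\kappa(U)$ on $\Conj(X)$ and $\delta(U)$ on $\Flow(X)$.
\end{definition}

The \emph{depth} $\dep(U)$ is the largest integer $d\geq-1$ such that all points of $U$ agree on $[-d,d]$. It is finite because $X$ has no isolated points.

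\begin{lem}\label{blockwise}
If $\varphi\colon X\to Y$ is a conjugacy of range $r$, then $|\dep(\varphi U)-\dep(U)|\leq r$. If also $\dep(U)\geq2r$, then $\kappa(U)=\kappa(\varphi U)\circ\varphi$.
\end{lem}
\begin{proof}
The first statement follows by applying the two block codes. In the second, both $U$ and $\varphi U$ have depth at least $r$. For $x\in U$, the points $x$ and $\sigma^{\rho(x)}x$ both lie in $U$, so the return word of $x$ determines $x[-r,\rho(x)+r)$. It therefore determines the return word of $\varphi(x)$, which has the same length. The same argument applies to $\varphi^{-1}$. Thus $\varphi$ acts block by block through a length-preserving bijection of return words, and this bijection matches up the tower codings.
\end{proof}

\subsection{Toeplitz Subshifts}
\begin{proof}[Proof of Theorem \ref{ConjTheorem}(a)]
Let $\mathcal{C}_n(X)$ be the partition of $X$ into minimal sets for $\sigma^{n!}$. Its members are clopen and are permuted cyclically by $\sigma$. Every conjugacy $X\to Y$ maps $\mathcal{C}_n(X)$ onto $\mathcal{C}_n(Y)$.

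Let $x\in X$ be a Toeplitz sequence. All positions of $[i-d,i+d]$ are $n!$-filled precisely when the member of $\mathcal{C}_n(X)$ containing $\sigma^ix$ has depth at least $d$. So the proportion of members of depth at least $d$ increases to $\eta_X(d)$ as $n\to\infty$.

Give $U\in\mathcal{C}_n(X)$ the weight $e^{\dep(U)/k}/|\mathcal{C}_n(X)|$. Let $Z^X_{k,n}$ be the total weight, and let $\Lambda^X_{k,n}$ be the weighted average of the measures $\kappa(U)$. The hypothesis on $\eta_X$ gives, for each $k$,
$$\liminf_nZ^X_{k,n}\geq\sup_d\,e^{d/k}\eta_X(d)=\infty.$$

Let $\varphi\colon X\to Y$ be a conjugacy of range $r$ between members of the class. Use it to identify the two partitions, and put $G=\{U:\dep(U)\geq2r\}$. By Lemma \ref{blockwise}, the two weights differ by a factor of at most $e^{r/k}$, and $\kappa(U)=\kappa(\varphi U)\circ\varphi$ on $G$. For each of the two weights, the complement of $G$ has mass at most $e^{3r/k}$, which is a vanishing proportion of the total as $n\to\infty$. Lemma \ref{compare} gives
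$$\limsup_n\|\Lambda^X_{k,n}-\Lambda^Y_{k,n}\circ\varphi\|\leq e^{2r/k}-1.$$
Now apply Proposition \ref{criterion}.
\end{proof}

\section{Patches and Homeomorphisms}\label{Section:Patches}
\subsection{The Depth of a Patch}
Two tilings \emph{agree on} a compact interval $J$ if they have the same tiles meeting $J$, with the same positions and labels. We say that $J$ \emph{determines} $J'$ in $z\in\Omega_X$ if every tiling of $\Omega_X$ which agrees with $z$ on $J$ also agrees with $z$ on $J'$.

\begin{definition}
For $z=(x,s)\in\Omega_X$ and $\ell>0$, put
$$D(z,\ell)=\sup\{d\in[0,\ell/2]:[d,\ell-d]\text{ determines }[-d,\ell+d]\text{ in }z\}.$$
Let $U(z,\ell)$ be the set of points of $X$ which agree with $x$ on $[0,\lfloor s+\ell\rfloor]$. This is the cylinder set of the patch of $z$ on $[0,\ell]$.
\end{definition}

Note that every non-negative $d<D(z,\ell)$ has the property in the definition.

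\begin{prop}\label{abundance}
If $X$ is uniquely ergodic, then for every integer $d\geq1$,
$$\liminf_{N\to\infty}\frac1N\int_0^Nm_X\{z:D(z,\ell)\geq d\}\,d\ell\ \geq\ \theta_X(2d+2).$$
\end{prop}
\begin{proof}
Let $A_a^+$ be the set of $x$ for which $x[-a,0)$ determines $x[0,2d+2)$ in $X$. Let $A_a^-$ be the set of $x$ for which $x[0,a)$ determines $x[-2d-2,0)$. By compactness, $A_a^\pm$ increases to $F^\pm_{2d+2}$ as $a\to\infty$.

Let $z=(x,s)$ and $n=\lfloor\ell\rfloor\geq2d+a$. The interval $[d,\ell-d]$ meets all tiles with indices in $[d,n-d)$. The interval $[-d,\ell+d]$ meets only tiles with indices in $[-d,n+d+2)$. Hence $D(z,\ell)\geq d$ whenever $\sigma^dx\in A_a^-$ and $\sigma^{n-d}x\in A_a^+$.

This event has measure $\mu(A_a^-\cap\sigma^{-(n-2d)}A_a^+)$. By ergodicity, its Ces\`aro limit in $n$ is $\mu(A_a^-)\mu(A_a^+)$. Let $a\to\infty$.
\end{proof}

\subsection{Local Maps of Almost Constant Slope}
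\begin{definition}
A flow equivalence $h\colon\Omega_X\to\Omega_Y$ is \emph{local} if
$$h(z+t)=h(z)+\tau(z,t),\qquad\tau(z,t)=\int_0^t\omega(z+u)\,du,$$
where the \emph{slope} $\omega$ is bounded between positive constants, and if there is an $L$ with the following property. Whenever $z,z'$ agree on $[-L,L]$, we have $\omega(z)=\omega(z')$, and $h(z),h(z')$ have the same tile at the origin.
\end{definition}

Applying the definition to $z+t$ and $z'+t$ gives the form in which we use it.
\begin{enumerate}
\item[($*$)] Suppose $a\leq0\leq b$ and $z,z'$ agree on $[a-L,b+L]$. Then $\tau(z,\cdot)=\tau(z',\cdot)$ on $[a,b]$, and $h(z),h(z')$ agree on $[\tau(z,a),\tau(z,b)]$.
\end{enumerate}
A conjugacy $\varphi$ induces the local map $(x,s)\mapsto(\varphi x,s)$, of slope $1$. A general flow equivalence can be made nearly linear by averaging, a familiar device in the study of tiling deformations (compare \cite{JulienSadun}).

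\begin{lem}\label{smoothing}
Let $X$ be uniquely ergodic, and fix a flow equivalence $\Omega_X\to\Omega_Y$. There is a $c>0$ such that, for every $\epsilon>0$, the same map on leaves is induced by a flow equivalence $h$ for which $h$ and $h^{-1}$ are local and $h$ has slope in $[ce^{-\epsilon},ce^\epsilon]$.
\end{lem}
\begin{proof}
Let $g$ be the map given by (F1), and write $g(z+t)=g(z)+\tau_0(z,t)$. The clopen sets, return times and conjugacy defining $g$ depend on bounded windows, so $g$ and $g^{-1}$ are local.

The length of a run of consecutive return segments is a Birkhoff sum of a positive locally constant function for the first return map, and so is the length of its image. The first return map is uniquely ergodic. Therefore $\tau_0(z,T)/T$ converges, uniformly in $z$, to a constant $c>0$.

For large $T$, put
$$b(z)=\frac1T\int_0^T\tau_0(z,u)\,du,\qquad h(z)=g(z)+b(z).$$
Then $h(z+t)=g(z)+\frac1T\int_t^{t+T}\tau_0(z,u)\,du$. So $h$ has slope $\tau_0(z,T)/T$ at $z$, which lies in the required interval. The map $h$ is continuous and sends each leaf bijectively onto its image under $g$. It is therefore a homeomorphism.

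The function $b$ is bounded and depends on a bounded patch, so $h$ is local. If $z=g^{-1}(y)$, then $h^{-1}(y)=z+t$, where $t$ is the unique solution of $\tau_0(z,t)+b(z+t)=0$. This solution is bounded and depends on a bounded patch of $z$, hence on a bounded patch of $y$. So $h^{-1}$ is local.
\end{proof}

\subsection{Transporting Deep Patches}
\begin{prop}\label{transport}
Let $h$ and $h^{-1}$ be local, and let $h$ have slope in $[ce^{-\epsilon},ce^\epsilon]$, where $\epsilon\geq0$. Define a bijection $H\colon\Omega_X\times(0,\infty)\to\Omega_Y\times(0,\infty)$ by $H(z,\ell)=(h(z),\tau(z,\ell))$. There are constants $C$ and $D_0$ with the following properties.
\begin{enumerate}
\item[(i)] $ce^{-\epsilon}D-C\leq D\circ H\leq ce^\epsilon D+C$.
\item[(ii)] If $D(z,\ell)\geq D_0$, then $\delta(U(z,\ell))=\delta(U(H(z,\ell)))\circ h$.
\item[(iii)] If moreover $h$ is induced by a conjugacy $\varphi$, then $\kappa(U(z,\ell))=\kappa(U(H(z,\ell)))\circ\varphi$.
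\end{enumerate}
\end{prop}
\begin{proof}
Choose $L$ which works for both $h$ and $h^{-1}$. Write $(y,\ell')=H(z,\ell)$ and $a=ce^{-\epsilon}$.

For (i), take $d<D(z,\ell)$ and put $d'=ad-(1+a)L$. We show that $D(y,\ell')\geq d'$. We may assume that $d'>0$, and we note that $d'\leq\ell'/2$. Suppose $y'$ agrees with $y$ on $[d',\ell'-d']$. With $t_0=\ell/2$, put
$$z'=h^{-1}\bigl(y'+\tau(z,t_0)\bigr)-t_0.$$
The interval $[d',\ell'-d']$ contains $[\tau(z,d)-L,\tau(z,\ell-d)+L]$. Apply ($*$) to $h^{-1}$ and the tilings $y+\tau(z,t_0)$ and $y'+\tau(z,t_0)$. It shows that $z'$ agrees with $z$ on $[d,\ell-d]$, and hence on $[-d,\ell+d]$.

Now apply ($*$) to $h$ and the tilings $z+t_0$ and $z'+t_0$. It shows that $y'$ agrees with $y$ on $[\tau(z,L-d),\tau(z,\ell+d-L)]$, which contains $[-d',\ell'+d']$. This proves the lower bound. The upper bound is the same statement for $h^{-1}$.

For (ii), use (i) to choose $D_0$ so large that $D(z,\ell)$ and $D(y,\ell')$ both exceed $L$. Call $t$ an \emph{occurrence} in $v\in\Omega_X$ if $v+t$ agrees with $z$ on $[0,\ell]$. The occurrences correspond to the visits to $U(z,\ell)$. Define occurrences in $\Omega_Y$ in the same way, using $(y,\ell')$.

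At an occurrence $t$, the tiling $v+t$ agrees with $z$ on $[-L,\ell+L]$. By ($*$), the point $\tau(v,t)$ is then an occurrence in $h(v)$. The converse follows by symmetry, so $\tau(v,\cdot)$ is an increasing bijection between the occurrences in $v$ and those in $h(v)$.

Let $t_1<t_2$ be consecutive occurrences in $v$. The corresponding return word has length $t_2-t_1$. Since both endpoints are occurrences, it determines the patch of $v+t_1$ on $[-L,t_2-t_1+L]$. By ($*$), it determines both the length and the letters of the corresponding return word in $h(v)$. By symmetry again, we obtain a bijection between the return words of the two cylinders. It carries the sequence of return words along each leaf to the sequence along the image leaf, which proves (ii).

In case (iii) we have $\tau(v,t)=t$. So $\varphi$ maps the first cylinder onto the second, and the bijection of return words preserves lengths. The tower codings therefore correspond.
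\end{proof}

\section{Amenability in Arbitrary Entropy}\label{Section:Proofs}
\subsection{Conjugacy}
\begin{proof}[Proof of Theorem \ref{ConjTheorem}(b)]
On $\Omega_X\times(0,n]$ consider the measure
$$d\alpha^X_{k,n}=e^{D(z,\ell)/k}\,dm_X(z)\,d\ell.$$
It is finite since $D(z,\ell)\leq\ell$. Let $Z^X_{k,n}$ be its total mass, and let $\Lambda^X_{k,n}$ be the average of $\kappa(U(z,\ell))$ with respect to it. Proposition \ref{abundance} and the monotonicity of $\theta_X$ give
$$\liminf_nZ^X_{k,n}/n\geq\sup_d\,e^{d/k}\theta_X(2d+2)=\infty.$$

Let $\varphi\colon X\to Y$ be a conjugacy between members of the class, and apply Proposition \ref{transport} with $c=1$ and $\epsilon=0$. The map $H$ preserves $\ell$ and carries $dm_X\,d\ell$ to $dm_Y\,d\ell$. It changes $D$ by at most $C$, so the density of $H^*\alpha^Y_{k,n}$ with respect to $\alpha^X_{k,n}$ lies in $[e^{-C/k},e^{C/k}]$. The set $\{D<D_0\}$ has mass at most $ne^{(D_0+C)/k}$ for each of these measures, which is a vanishing proportion of the total. By Lemma \ref{compare},
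$$\limsup_n\|\Lambda^X_{k,n}-\Lambda^Y_{k,n}\circ\varphi\|\leq e^{2C/k}-1.$$
The constant $C$ does not depend on $k$, so Proposition \ref{criterion} applies.
\end{proof}

\subsection{Homeomorphism}
A homeomorphism changes depths and lengths by a factor rather than by a bounded amount. We therefore use powers as weights, and we average over the scale.

\begin{proof}[Proof of Theorem \ref{HomeoTheorem}]
Put $w(t)=\min(1,t^{-k-2})$. For real $N>0$, define a measure on $\Omega_X\times(0,\infty)$ by
$$d\alpha^X_{k,N}=D(z,\ell)^k\,w(\ell/N)\,dm_X(z)\,d\ell.$$
Its total mass $Z^X_{k,N}$ is finite because $D(z,\ell)\leq\ell$, and positive by Proposition \ref{abundance}. Let $\Pi^X_{k,N}$ be the average of $\delta(U(z,\ell))$ with respect to it. If $k$ exceeds the exponent $K$ of $X$, then
\begin{equation}\label{diverge}
\liminf_NZ^X_{k,N}/N\geq\sup_d\,d^k\theta_X(2d+2)=\infty.
\end{equation}

Fix a flow equivalence $f\colon\Omega_X\to\Omega_Y$ between members of the class, and let $k$ exceed both exponents. Take $c$ from Lemma \ref{smoothing}. We claim that
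\begin{equation}\label{scaled}
\lim_{N\to\infty}\|\Pi^X_{k,N}-\Pi^Y_{k,cN}\circ f\|=0.
\end{equation}

Given $\epsilon>0$, choose $h$ as in Lemma \ref{smoothing}, with slope $\omega$. Take $H$ and $D_0$ from Proposition \ref{transport}, and write $\ell'=\tau(z,\ell)$. We compare the three factors of $H^*\alpha^Y_{k,cN}$ with those of $\alpha^X_{k,N}$.
\begin{itemize}
\item The flow on $\Omega_X$, reparametrised by the time $\tau$, preserves the measure $\omega\,m_X$, and $h$ conjugates it to the flow on $\Omega_Y$. So $h_*(\omega\,m_X)$ is a constant multiple of $m_Y$. Also $\partial\ell'/\partial\ell=\omega(z+\ell)$. Hence $H^*(dm_Y\,d\ell')$ is a constant multiple of $\omega(z)\omega(z+\ell)\,dm_X\,d\ell$. Its density is within a factor $e^{2\epsilon}$ of a constant.
\item After increasing $D_0$, part (i) of Proposition \ref{transport} shows that $(D\circ H)^k/D^k$ is within a factor $e^{2k\epsilon}$ of $c^k$ on the set $G=\{D\geq D_0\}$.
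\item The number $\ell'/(cN)$ is within a factor $e^\epsilon$ of $\ell/N$. So $w(\ell'/(cN))$ is within a factor $e^{(k+2)\epsilon}$ of $w(\ell/N)$.
\end{itemize}
Thus on $G$ the density of $H^*\alpha^Y_{k,cN}$ with respect to $\alpha^X_{k,N}$ is within a factor $e^{(3k+4)\epsilon}$ of a constant.

Off $G$, both $D$ and $D\circ H$ are bounded. Since $\int_0^\infty w\leq2$, the complement of $G$ has mass $O(N)$ for both measures. By (\ref{diverge}) this is a vanishing proportion of each. The maps $h$ and $f$ agree on leaves, so Proposition \ref{transport}(ii) and Lemma \ref{compare} give
$$\limsup_N\|\Pi^X_{k,N}-\Pi^Y_{k,cN}\circ f\|\leq e^{2(3k+4)\epsilon}-1.$$
The left side does not depend on $\epsilon$, which proves (\ref{scaled}).

It remains to remove the factor $c$. Put
$$\Lambda^X_{k,n}=\frac1n\int_0^n\Pi^X_{k,e^t}\,dt.$$
Then
$$\|\Lambda^X_{k,n}-\Lambda^Y_{k,n}\circ f\|\leq\frac1n\int_0^n\|\Pi^X_{k,e^t}-\Pi^Y_{k,ce^t}\circ f\|\,dt+\frac{2|\log c|}{n}.$$
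By (\ref{scaled}), this tends to zero as $n\to\infty$ for every sufficiently large $k$. The theorem follows from Proposition \ref{criterion}.
\end{proof}

\subsection{Examples of Large Entropy}
We check that the hypotheses allow arbitrarily large entropy, using a sequence of substitutions in the manner of Grillenberger \cite{Grillenberger}.

\begin{example}
Start with an alphabet $\mathcal{A}_0$ of at least three letters, and put $t_k=2^{k+1}$. Given $\mathcal{A}_k$, of size $N_k$, call a word an \emph{ordering} if it uses each letter of $\mathcal{A}_k$ exactly once, and fix one ordering $c_k$. Let $\mathcal{A}_{k+1}$ be the set of $t_k$-tuples of orderings, and define
$$\psi_k(\pi_1,\ldots,\pi_{t_k})=c_k\pi_1\cdots\pi_{t_k}.$$
The \emph{level-$k$ words} $\psi_0\cdots\psi_{k-1}(a)$, for $a\in\mathcal{A}_k$, are distinct and have a common length $\ell_k$, with $\ell_{k+1}=(1+t_k)N_k\ell_k$. Let $X$ be the subshift which they generate.

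Each image under $\psi_k$ contains each letter exactly $1+t_k$ times, so $X$ is minimal and uniquely ergodic. Placing the origin in the second letter of $c_k$ at every level produces a Toeplitz sequence in $X$. The numbers $h_k=(\log N_k)/\ell_k$ satisfy
$$h_{k+1}\geq\frac{t_k}{1+t_k}\Bigl(h_k-\frac1{\ell_k}\Bigr).$$
So the entropy of $X$ is at least $\frac13\log N_0-2$, which is as large as we please.

The decomposition of a point into level-$k$ words is unique, by induction on $k$. Indeed, every letter of $\mathcal{A}_{k+1}$ occurs in any decomposition at level $k+1$, and any misaligned window of $N_k$ letters meets a position of some $\pi_i$. Such a window cannot read $c_k$ in every period. By compactness, the position of the cuts is determined by any sufficiently long window, and so by either ray.

All level-$(k+1)$ words share a prefix of length $N_k\ell_k$. Let $d_k=\lfloor N_k\ell_k/2\rfloor$. A point lies in $F^+_{d_k}$ if its origin is among the first $d_k$ positions of such a prefix, and in $F^-_{d_k}$ if its origin is among the next $d_k$. Since $d_k\geq9^k$, we obtain
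$$\theta_X(d_k)\geq\frac{1}{9(1+t_k)^2}\geq\frac1{d_k}$$
for all large $k$. The same prefixes are runs of $\ell_{k+1}$-filled positions whose length divided by $\log\ell_{k+1}$ tends to infinity. So $X$ satisfies the hypotheses of Theorem \ref{HomeoTheorem} and of both parts of Theorem \ref{ConjTheorem}.
\end{example}

When $\theta_X$ decays exponentially, the argument for Theorem \ref{ConjTheorem}(b) breaks down. Weights which grow slowly enough to be almost invariant then need not move the mass onto deep patches. Does there exist a minimal subshift with a non-amenable automorphism group? We do not know. By Theorem \ref{ConjTheorem}, a uniquely ergodic example would have to satisfy $\theta_X(d)\leq e^{-\beta d}$ for some $\beta>0$ and all large $d$.

\end{document}
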